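\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[A direct approach to the nonlinear Milne problem]{A direct approach to the nonlinear Milne problem of radiative heat transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Ghattassi, Huo and Masmoudi on existence, weighted estimates and exponential decay for the nonlinear Milne problem of radiative heat transfer. The solution is the limit of one explicit increasing iteration on the half-line. The estimates follow from one scalar differential inequality and hold for every bounded non-negative solution. No problem on a finite interval and no compactness argument is needed. We then prove a maximum principle for the coupled system. It shows that the linearized problem is well posed without a spectral assumption, and that the nonlinear problem has only one bounded non-negative solution, whatever the size of the data.
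\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this note is the half-space system
\begin{align}
\partial_x^2T+\av{\psi-T^4}&=0,\label{m1}\\
\mu\partial_x\psi+\psi-T^4&=0\label{m2}
\end{align}
for a temperature $T(x)$ and a radiative intensity $\psi(x,\mu)$. Here $x\in\R_+=[0,\infty)$, $\mu\in[-1,1]$, and $\av f=\int_{-1}^1f\,d\mu$. The wall temperature and the incoming radiation are prescribed:
\begin{equation}\label{bc}
T(0)=T_b,\qquad \psi(0,\mu)=\psi_b(\mu)\quad\text{for }\mu\in(0,1].
\end{equation}
Problem \eqref{m1}--\eqref{bc} describes the boundary layer of a conducting and radiating medium in the diffusive limit. The limit of $T$ at infinity supplies the boundary value for the interior equation; see \cite{KS,GHM2,GHM3}.

For the linear transport equation the Milne problem is classical \cite{BLP,BSS}. Radiative versions without conduction are treated by monotonicity and maximum principles in \cite{Golse,CS,DV}. With conduction, Kelley \cite{Kelley} solved the Dirichlet problem in a slab, and Klar and Schmeiser \cite{KS} obtained half-space solutions from the Leray--Schauder theorem. Ghattassi, Huo and Masmoudi \cite{GHM} constructed a solution that satisfies a weighted estimate and converges exponentially to a constant. Theirs is the only proof of this result known to us. They also proved uniqueness under spectral or smallness assumptions, and left the general case open.

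The main difficulty is to control the boundary term at infinity in the energy identity. In \cite{GHM} this term is made to vanish by posing the problem on $[0,B]$ with reflection at $B$. That problem is solved by an iteration in which each step requires the Leray--Schauder theorem. Uniform bounds, weak compactness, trace arguments and lower semicontinuity then carry the solution and its estimate to $B=\infty$.

Two observations make these steps unnecessary. First, for any bounded non-negative solution, the flux $E=\frac12\av{\mu(\psi-T^4)^2}$ satisfies $E'\le2E$. A bounded function on $\R_+$ with this property is non-negative, so the boundary term has the right sign automatically. Second, since the estimate no longer has to be inherited from approximate solutions, any construction of a bounded non-negative solution will do. We use an increasing iteration, given by an explicit integral formula on $\R_+$.

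The tools themselves are known. Monotone iteration with a shifted linear part is the method of Sattinger and Amann \cite{Sattinger,Amann}; monotone schemes for radiative transfer appear in \cite{CS,GP1,GP2,GHM}. The identity $T'=\av{\mu\psi}$ is derived as in \cite{GHM}, which follows \cite{KS}; it is a form of the classical $K$-integral \cite{Chandra}. The energy identity, its exponential weight and the deduction of decay from it are taken from \cite{GHM}, which builds on \cite{BSS}. Our maximum principle combines the $K$-integral with Kato's inequality \cite{Kato}. The use of positive parts in it comes from Mercier's $L^1$ accretivity argument \cite{Mercier}, which Golse and Pironneau \cite{GP1,GP2} applied to radiation coupled with a heat equation.

\subsection{Main results}

A \emph{bounded solution} is a pair of bounded functions that satisfies the equations in the sense of distributions, together with the boundary conditions. These conditions make sense because the equations bound $\partial_x^2T$ and $\mu\partial_x\psi$. In particular $T\in W^{2,\infty}(\R_+)$. A prime denotes $d/dx$, and $s_+=\max(s,0)$. Put
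\[
D=\int_0^1\mu(\psi_b-T_b^4)^2\,d\mu,\qquad
M_\alpha=\Big(\frac{D}{6\alpha(1-\alpha)}\Big)^{1/2}\quad(0<\alpha<1).
\]

\begin{theorem}[Existence and decay]\label{thm1}
Let $T_b\ge0$, and let $\psi_b\ge0$ be bounded. Then \eqref{m1}--\eqref{bc} has a bounded non-negative solution. Every such solution satisfies, for $0\le\alpha<1$,
\begin{multline}\label{we}
\int_0^\infty e^{2\alpha x}\,4T^3|T'|^2\,dx
+(1-\alpha)\int_0^\infty e^{2\alpha x}\av{(\psi-T^4)^2}\,dx\\
+\frac12\int_{-1}^0|\mu|\,(\psi(0,\mu)-T_b^4)^2\,d\mu\le\frac D2 .
\end{multline}
Moreover, $T$ has a limit $T_\infty\ge0$ at infinity, and for $0<\alpha<1$, $x\ge0$ and $\mu\ne0$,
\begin{gather}
|T(x)-T_\infty|\le M_\alpha e^{-\alpha x},\qquad |T(x)-T_b|\le M_\alpha,\label{dT}\\
|\psi(x,\mu)-T_\infty^4|\le 1_{\mu>0}\,|\psi_b(\mu)-T_b^4|\,e^{-x/\mu}
+\frac{4(T_b+M_\alpha)^3M_\alpha}{1-\alpha\mu}\,e^{-\alpha x}.\label{dpsi}
\end{gather}
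In particular, $T$ and $T_\infty$ are at most $T_b+M_\alpha$.
\end{theorem}

This is the main theorem of \cite{GHM}, Theorem~1 there, with two small gains. The estimates hold for every bounded non-negative solution, and $T_b+M_\alpha$ replaces $T_b+2M_\alpha$. Boundedness of $\psi_b$ is implicit in that theorem, since otherwise $\psi$ cannot be bounded. Appendix~\ref{app} covers all other data with $D<\infty$.

The proof of Theorem~\ref{thm1} is contained in Section~\ref{s2}. The rest of the note shows that the same approach simplifies and extends the other two results of \cite{GHM}. The first concerns the linearization about a solution $T$:
\begin{equation}\label{lin}
\begin{gathered}
\partial_x^2g+\av{\phi-4T^3g}=\av S,\qquad \mu\partial_x\phi+\phi-4T^3g=S,\\
g(0)=0,\qquad \phi(0,\mu)=\phi_b(\mu)\quad\text{for }\mu\in(0,1],
\end{gathered}
\end{equation}
where $S=S(x)$. In \cite{GHM} it is solved under the following \emph{spectral assumption}: for some $M<1$ and all $f\in C^1(\R_+)$ with $f(0)=0$,
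\begin{equation}\label{A}\tag{A}
\int_0^\infty e^{2\beta x}\,36\,T|T'|^2f^2\,dx\le M\int_0^\infty e^{2\beta x}\,4T^3|f'|^2\,dx .
\end{equation}
We need \eqref{A} only to recover the constants of \cite[Theorem 2]{GHM}.

\begin{theorem}[Linearized problem]\label{thm2}
Let $T$ be as in Theorem~\ref{thm1} and let $0<\beta<1$. Let $\phi_b$ and $S$ be bounded, with $e^{\beta x}S\in L^2(\R_+)$. Then \eqref{lin} has exactly one bounded solution. It satisfies
\begin{gather}
\|g\|_\infty\le2\int_0^1\mu|\phi_b|\,d\mu+5\int_0^\infty(1+x)|S|\,dx,\label{gsup}\\
\int_0^\infty e^{2\beta x}\av{(\phi-4T^3g)^2}\,dx
+\frac1{1-\beta}\int_{-1}^0|\mu|\,\phi(0,\mu)^2\,d\mu\le\Lambda,\label{lwe}
\end{gather}
where
\[
\Lambda=\frac1{1-\beta}\int_0^1\mu\phi_b^2\,d\mu
+\frac{2\|e^{\beta x}S\|_2^2}{(1-\beta)^2}
+\frac{2\|e^{\beta x}(4T^3)'\|_2^2\,\|g\|_\infty^2}{3(1-\beta)^2}<\infty .
\]
If \eqref{A} holds, the last term may be omitted from the definition of $\Lambda$. In either case, let $N_\beta=(\Lambda/(3\beta))^{1/2}$. Then there is a constant $g_\infty$ such that
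\begin{equation}\label{dg}
|g(x)-g_\infty|\le N_\beta e^{-\beta x},\qquad |g(x)|\le N_\beta,
\end{equation}
and, with $\phi_\infty=4T_\infty^3g_\infty$ and $\mu\neq0$,
\begin{multline}\label{dphi}
|\phi(x,\mu)-\phi_\infty|\le1_{\mu>0}\,|\phi_b(\mu)-\phi_\infty|\,e^{-x/\mu}\\
+\bigg(\frac{4(T_b+M_\beta)^2(T_b+4M_\beta)N_\beta}{1-\beta\mu}
+\frac{\|e^{\beta x}S\|_2}{\sqrt{2|\mu|(1-\beta\mu)}}\bigg)e^{-\beta x}.
\end{multline}
\end{theorem}

The dependence on $\mu$ in \eqref{dphi} differs from that stated in \cite{GHM}; see Remark~\ref{r1}. The last result answers the uniqueness question of \cite{GHM} for bounded non-negative solutions.

\begin{theorem}[Uniqueness and stability]\label{thm3}
For $i=1,2$, let $(T_i,\psi_i)$ be a bounded non-negative solution of \eqref{m1}--\eqref{bc} with data $(T_{bi},\psi_{bi})$. If $T_{b1}\le T_{b2}$, then
\begin{equation}\label{comp}
T_1(x)-T_2(x)\le\int_0^1(\mu+\mu^2)(\psi_{b1}-\psi_{b2})_+\,d\mu\qquad\text{for all }x\ge0 .
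\end{equation}
In particular, the solution in Theorem~\ref{thm1} is unique and is non-decreasing in the data.
\end{theorem}

\subsection{Organization}
Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections~\ref{s2}, \ref{s3} and \ref{s4}. The only part of Section~\ref{s3} needed for Theorem~\ref{thm3} is the maximum principle of Section~\ref{s31}.

\section{Existence and decay for the nonlinear Milne problem}\label{s2}

\subsection{Formula for the transport equation}
For bounded $h=h(x)$ and $a=a(\mu)$, and for $\mu\ne0$, set
\begin{equation}\label{Psi}
\Psi[h,a](x,\mu)=\int_0^\infty e^{-t}\,\tilde h(x-\mu t,\mu)\,dt,\qquad
\tilde h(y,\mu)=\begin{cases}h(y),&y\ge0,\\ a(\mu),&y<0.\end{cases}
\end{equation}
Negative arguments occur only when $\mu>0$, and then they contribute $a(\mu)e^{-x/\mu}$. By variation of constants, $\Psi=\Psi[h,a]$ solves $\mu\partial_x\Psi+\Psi=h$, with $\Psi(0,\mu)=a(\mu)$ for $\mu>0$. It is the only bounded solution, because $e^{-x/\mu}$ is unbounded when $\mu<0$. We always represent bounded solutions of transport equations by this formula.

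The map $(h,a)\mapsto\Psi[h,a]$ is linear and preserves order, and $\Psi[c,c]=c$ for constants $c$. Integrating the equation against $1$ and $\mu$ gives
\begin{equation}\label{mom}
\av{\mu\Psi}'=2h-\av\Psi,\qquad \av{\mu^2\Psi}'=-\av{\mu\Psi}.
\end{equation}

\subsection{Existence}
For $\lambda>0$ and bounded $F$, let
\[
\mathcal GF(x)=\frac1{2\lambda}\int_0^\infty\big(e^{-\lambda|x-y|}-e^{-\lambda(x+y)}\big)F(y)\,dy .
\]
Then $v=\mathcal GF$ lies in $W^{2,\infty}(\R_+)$ and solves $-v''+\lambda^2v=F$, $v(0)=0$. The kernel is non-negative, and $\mathcal G(\lambda^2)=1-e^{-\lambda x}$.

\begin{proof}[Proof of Theorem \ref{thm1}, existence]
Choose $\gamma>0$ with $T_b\le\gamma$ and $\psi_b\le\gamma^4$, and take $\lambda^2=8\gamma^3$. For measurable $T\colon\R_+\to[0,\gamma]$ define
\[
\mathcal NT=T_be^{-\lambda x}+\mathcal G\big(\lambda^2T-2T^4+\av{\Psi[T^4,\psi_b]}\big).
\]
Since $s\mapsto\lambda^2s-2s^4$ increases on $[0,\gamma]$, the map $\mathcal N$ preserves order. Also
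\[
\mathcal N0\ge0,\qquad \mathcal N\gamma\le\gamma e^{-\lambda x}+\mathcal G(\lambda^2\gamma)=\gamma .
\]
Hence the iterates $\mathcal N^k0$ increase pointwise to a function $T$ with values in $[0,\gamma]$, and $T=\mathcal NT$ by dominated convergence. Put $\psi=\Psi[T^4,\psi_b]$. Then $0\le\psi\le\gamma^4$, $T(0)=T_b$ and $-T''=\av\psi-2T^4$. So $(T,\psi)$ solves \eqref{m1}--\eqref{bc}.
\end{proof}

\subsection{Weighted estimate}\label{s23}

\begin{proof}[Proof of Theorem \ref{thm1}, weighted estimate]
Let $(T,\psi)$ be any bounded non-negative solution, and put $u=\psi-T^4$. By \eqref{m1} and \eqref{mom}, the function $T+\av{\mu^2\psi}$ has second derivative zero. It is bounded, hence constant. Therefore
\begin{equation}\label{flux}
T'=\av{\mu\psi}=\av{\mu u}.
\end{equation}

Let $E=\frac12\av{\mu u^2}$, so that $2|E|\le\av{u^2}$. Both $u$ and $\mu\partial_xu=-u-4\mu T^3T'$ are bounded. Thus $E$ is bounded and Lipschitz, and by \eqref{flux},
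\begin{equation}\label{E}
E'=-\av{u^2}-4T^3|T'|^2 .
\end{equation}
In particular $E'\le2E$. So $e^{-2x}E$ is non-increasing, and since it tends to zero, $E\ge0$.

Using \eqref{E} and $2E\le\av{u^2}$, we get
\[
(e^{2\alpha x}E)'+e^{2\alpha x}\big(4T^3|T'|^2+(1-\alpha)\av{u^2}\big)\le0 .
\]
Integrate over $[0,X]$, discard $e^{2\alpha X}E(X)\ge0$, and let $X\to\infty$. The result is \eqref{we}, because $2E(0)=D-\int_{-1}^0|\mu|\,u(0,\mu)^2\,d\mu$.
\end{proof}

\subsection{Exponential decay}\label{s24}

\begin{proof}[Proof of Theorem \ref{thm1}, exponential decay]
By \eqref{flux} and Cauchy--Schwarz, $|T'|^2\le\frac23\av{u^2}$. So \eqref{we} gives
\begin{equation}\label{Tp}
\int_0^\infty e^{2\alpha x}|T'|^2\,dx\le\frac D{3(1-\alpha)}=2\alpha M_\alpha^2 .
\end{equation}
By Cauchy--Schwarz again, $\int_x^\infty|T'|\,dy\le M_\alpha e^{-\alpha x}$. Hence $T_\infty$ exists and \eqref{dT} holds.

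Put $L=4(T_b+M_\alpha)^3M_\alpha$. By \eqref{dT},
\[
|T^4(y)-T_\infty^4|\le Le^{-\alpha y}\qquad\text{for }y\ge0 .
\]
The case $y=0$ shows that
\[
|\psi_b(\mu)-T_\infty^4|\le|\psi_b(\mu)-T_b^4|+Le^{-\alpha y}\qquad\text{for }y<0 .
\]
Inserting these two bounds in formula \eqref{Psi} for $\psi=\Psi[T^4,\psi_b]$, we obtain
\[
|\psi(x,\mu)-T_\infty^4|\le1_{\mu>0}\,|\psi_b(\mu)-T_b^4|\,e^{-x/\mu}
+L\int_0^\infty e^{-t-\alpha(x-\mu t)}\,dt .
\]
The integral equals $e^{-\alpha x}/(1-\alpha\mu)$. This proves \eqref{dpsi} and completes the proof of Theorem~\ref{thm1}.
\end{proof}

\section{Linearized problem}\label{s3}

\subsection{A maximum principle}\label{s31}
For any bounded $w=w(x)\ge0$, define
\[
\mathcal L_wg=-g''+2wg-\av{\Psi[wg,0]}.
\]
In Section~\ref{s23} we used that a bounded affine function is constant. We now use that a bounded convex function on $\R_+$ is non-increasing.

\begin{lemma}\label{mp}
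Let $g\in W^{2,\infty}(\R_+)$ satisfy $g(0)\le0$ and $\mathcal L_wg\le f$ almost everywhere, where $f\ge0$. Then
\[
g(x)\le\int_0^\infty(1+y)f(y)\,dy\qquad\text{for all }x\ge0 .
\]
\end{lemma}

\begin{proof}
We may assume that the integral is finite. Put
\[
\Phi=\Psi[wg_+,0],\qquad m=\av{\mu^2\Phi},\qquad P(x)=\int_0^\infty\min(x,y)f(y)\,dy .
\]
Kato's inequality states that $(g_+)''\ge1_{g>0}\,g''$ in distributions. It follows from $(\eta(g))''\ge\eta'(g)g''$ by letting smooth convex functions $\eta$ tend uniformly to $s_+$, with $0\le\eta'\le1$ and $\eta'\to1_{(0,\infty)}$ pointwise. Since $\Phi\ge\Psi[wg,0]$, $\Phi\ge0$ and $f\ge0$, it gives
\[
(g_+)''\ge1_{g>0}\big(2wg-\av{\Psi[wg,0]}-f\big)\ge2wg_+-\av\Phi-f=-m''+P'',
\]
where the last step uses \eqref{mom}. So $g_++m-P$ is convex. It is also continuous and bounded on $\R_+$, hence non-increasing. As $g_+(0)=P(0)=0$,
\begin{equation}\label{cvx}
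g_+(x)+m(x)\le m(0)+P(x).
\end{equation}
In particular $m(x)-m(0)\le P(x)\le x\int_0^\infty f$, so $m'(0)\le\int_0^\infty f$. Because $\Phi(0,\mu)=0$ for $\mu>0$,
\[
m(0)=\int_{-1}^0\mu^2\,\Phi(0,\mu)\,d\mu\le\int_{-1}^0|\mu|\,\Phi(0,\mu)\,d\mu=m'(0)\le\int_0^\infty f\,dy .
\]
The lemma now follows from \eqref{cvx}, since $m\ge0$ and $P\le\int_0^\infty yf\,dy$.
\end{proof}

\subsection{Existence and uniqueness}
In the rest of this section, $w=4T^3$.

\begin{proof}[Proof of Theorem \ref{thm2}, existence and uniqueness]
A bounded pair $(g,\phi)$ solves \eqref{lin} if and only if $\phi=\Psi[wg+S,\phi_b]$, $g(0)=0$, and
\[
\mathcal L_wg=f:=\av{\Psi[S,\phi_b]}-2S .
\]
The function $f$ is bounded. By \eqref{Psi} and Fubini's theorem,
\[
\int_0^\infty(1+x)\av{|\Psi[S,\phi_b]|}\,dx
\le\int_0^1(\mu+\mu^2)|\phi_b|\,d\mu+\int_0^\infty\av{1+y+|\mu|}\,|S(y)|\,dy .
\]
Since $\av{1+y+|\mu|}\le3(1+y)$, the integral $\int_0^\infty(1+x)|f|\,dx$ is at most the right side of \eqref{gsup}, which is finite. Lemma~\ref{mp}, applied to $\pm g$, proves \eqref{gsup}. Uniqueness follows by linearity.

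To solve $\mathcal L_wg=f$ we may assume $f\ge0$, again by linearity. Choose $\lambda>0$ with $\lambda^2\ge2\|w\|_\infty$. Then $\mathcal L_wg=-g''+\lambda^2g-\mathcal Kg$, where
\[
\mathcal Kg=(\lambda^2-2w)g+\av{\Psi[wg,0]}
\]
preserves order. The functions $g_0=0$ and $g_{k+1}=\mathcal G(\mathcal Kg_k+f)$ lie in $W^{2,\infty}$, vanish at $0$, and increase with $k$. Moreover,
\[
\mathcal L_wg_{k+1}=f-\mathcal K(g_{k+1}-g_k)\le f .
\]
By Lemma~\ref{mp} they are uniformly bounded. Their limit satisfies $g=\mathcal G(\mathcal Kg+f)$ and is the required solution.
\end{proof}

\subsection{Weighted estimate and exponential decay}

\begin{proof}[Proof of Theorem \ref{thm2}, weighted estimate and decay]
Put
\[
u=\phi-wg,\qquad E=\tfrac12\av{\mu u^2},\qquad r=S-\mu w'g .
\]
By \eqref{Tp}, $e^{\beta x}w'\in L^2$. So $\Lambda$ is finite, and $\av{r^2}=2S^2+\frac23(w'g)^2$ is integrable against $e^{2\beta x}$.

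As in Section~\ref{s23}, $g+\av{\mu^2\phi}$ is bounded and affine, so $g'=\av{\mu u}$. Since $\mu\partial_xu=r-u-\mu wg'$, it follows that
\begin{equation}\label{lE}
E'+\av{u^2}+w|g'|^2=\av{ru}=\av{Su}-w'gg' .
\end{equation}
Hence $E'\le-\frac12\av{u^2}+\frac12\av{r^2}\le E+\frac12\av{r^2}$. Integrating $(e^{-y}E(y))'$ over $[x,\infty)$ gives $E(x)\ge-\frac12\int_x^\infty\av{r^2}\,dy$. Therefore
\begin{equation}\label{linf}
\liminf_{x\to\infty}e^{2\beta x}E(x)\ge0 .
\end{equation}
From \eqref{lE}, $2E\le\av{u^2}$ and Young's inequality,
\[
(e^{2\beta x}E)'+\frac{1-\beta}2\,e^{2\beta x}\av{u^2}\le\frac{e^{2\beta x}\av{r^2}}{2(1-\beta)} .
\]
Integrate, use \eqref{linf} and $u(0,\mu)=\phi(0,\mu)$, and multiply by $2/(1-\beta)$. This gives \eqref{lwe}. In particular $e^{\beta x}g'\in L^2$.

If \eqref{A} holds, apply Young's inequality only to $\av{Su}$:
\[
(e^{2\beta x}E)'+\frac{1-\beta}2\,e^{2\beta x}\av{u^2}
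+e^{2\beta x}\big(w|g'|^2+w'gg'\big)\le\frac{e^{2\beta x}S^2}{1-\beta}.
\]
The last term on the left is integrable. Its integral is non-negative by \eqref{A}, because $2|w'gg'|\le4T^3|g'|^2+36\,T|T'|^2g^2$. We obtain \eqref{lwe} without the last term of $\Lambda$.

In both cases $\int_0^\infty e^{2\beta x}|g'|^2\,dx\le\frac23\Lambda=2\beta N_\beta^2$, and \eqref{dg} follows as in Section~\ref{s24}. By \eqref{dT} and \eqref{dg},
\begin{align*}
|wg-\phi_\infty|&\le4|T^3-T_\infty^3|\,|g|+4T_\infty^3|g-g_\infty|\\
&\le4(T_b+M_\beta)^2(T_b+4M_\beta)N_\beta\,e^{-\beta x}.
\end{align*}
Cauchy--Schwarz in \eqref{Psi} gives
\[
|\Psi[S,0](x,\mu)|\le\Big(\int_0^\infty e^{-2t-2\beta(x-\mu t)}\,dt\Big)^{1/2}
\frac{\|e^{\beta x}S\|_2}{\sqrt{|\mu|}}
=\frac{\|e^{\beta x}S\|_2\,e^{-\beta x}}{\sqrt{2|\mu|(1-\beta\mu)}} .
\]
Since $\phi-\phi_\infty=\Psi[wg-\phi_\infty,\phi_b-\phi_\infty]+\Psi[S,0]$, these two bounds imply \eqref{dphi}.
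\end{proof}

\begin{rem}\label{r1}
The bound for $\phi$ stated in \cite[Theorem 2]{GHM} has $1$ and $1-2\beta\mu$ in place of the two denominators in \eqref{dphi}. We do not claim that bound, and it cannot hold for all $S$. Indeed, if $S$ is continuous and $x>0$, then $\phi(x,\mu)\to w(x)g(x)+S(x)$ as $\mu\to0$, while $S(x)$ is not controlled by $\|e^{\beta x}S\|_2$.
\end{rem}

\section{Uniqueness of the nonlinear Milne problem}\label{s4}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $g=T_1-T_2$ and $w=(T_1+T_2)(T_1^2+T_2^2)$. Then $w$ is bounded and non-negative, and $T_1^4-T_2^4=wg$. Thus $\psi_1-\psi_2=\Psi[wg,\psi_{b1}-\psi_{b2}]$. Subtracting the two equations \eqref{m1} gives
\[
\mathcal L_wg=\av{\Psi[0,\psi_{b1}-\psi_{b2}]}\le\int_0^1(\psi_{b1}-\psi_{b2})_+\,e^{-x/\mu}\,d\mu .
\]
Also $g(0)\le0$. Since $\int_0^\infty(1+x)e^{-x/\mu}\,dx=\mu+\mu^2$, Lemma~\ref{mp} yields \eqref{comp}. If in addition $\psi_{b1}\le\psi_{b2}$, then $T_1\le T_2$, and $\psi_1\le\psi_2$ by \eqref{Psi}. For equal data, exchanging the indices gives uniqueness.
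\end{proof}

\begin{rem}
Theorem 3 of \cite{GHM} is stated for solutions that satisfy \eqref{we}. A non-negative solution of this kind with bounded data is bounded, so our Theorem~\ref{thm3} applies to it. Indeed, the first term of \eqref{we} with $\alpha>0$ shows that $(T^{5/2})'$ is integrable, so $T$ is bounded. The second term then excludes the growing solution $e^{-x/\mu}$ for almost every $\mu<0$, so $\psi=\Psi[T^4,\psi_b]$.
\end{rem}

\appendix

\section{Unbounded incoming data}\label{app}

Assume only that $T_b\ge0$, $\psi_b\ge0$ and $D<\infty$. We show that \eqref{m1}--\eqref{bc} has a non-negative weak solution, with $T$ bounded and $\psi\in L^2_{\rm loc}(\R_+\times[-1,1])$, that satisfies \eqref{we}--\eqref{dpsi}.

For integers $n\ge T_b^4$, let $(T_n,\psi_n)$ be the solution with data $(T_b,\min(\psi_b,n))$. This truncation does not increase $D$. By Theorem~\ref{thm3} and \eqref{dT}, $T_n$ increases to a function $T\le T_b+M_\alpha$. Formula \eqref{Psi} also makes sense for unbounded $a$, and $\psi_n$ increases to
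\[
\psi=\Psi[T^4,\psi_b]\le\|T\|_\infty^4+1_{\mu>0}\,\psi_b(\mu)e^{-x/\mu}.
\]
The last term is square integrable in $(x,\mu)$, because $\int_0^1\mu\psi_b^2\,d\mu<\infty$. So \eqref{m1}--\eqref{m2} pass to the limit in distributions. Furthermore $T_n'=\av{\mu\psi_n}\to\av{\mu\psi}$ pointwise and boundedly, so \eqref{flux} and \eqref{bc} hold for $(T,\psi)$. Fatou's lemma gives \eqref{we}, and Section~\ref{s24} applies without change.

\end{document}
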